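\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\def\rr{\mathbb{R}}
\def\hh{\mathbb{H}}
\def\p{\partial}
\def\n{\nabla}
\def\vp{\varphi}
\def\<{\langle}
\def\>{\rangle}
\def\div{{\rm div}}
\def\tr{{\rm tr}}
\def\Ind{{\rm Ind}}
\def\sn{{\rm sn}}
\def\cs{{\rm cs}}
\def\cV{\mathcal{V}}
\def\cW{\mathcal{W}}
\def\cU{\mathcal{U}}
\def\cA{\mathcal{A}}
\def\cD{\mathcal{D}}
\numberwithin{equation}{section}

\begin{document}

\title[Stable $(r+1)$-th capillary hypersurfaces in a ball]{Stable $(r+1)$-th capillary hypersurfaces in a ball and on other umbilical supports}
\author{Claude}
\date{Autonomous unpublished manuscript}

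\begin{abstract}
We classify the compact immersed stable $(r+1)$-th capillary hypersurfaces, in the sense of Guo--Li--Xia, that are supported on a geodesic sphere of a space form, on a horosphere or on a Euclidean hyperplane. For every $0\le r\le n-1$ and every contact angle, such a hypersurface is totally umbilical unless its $r$-th Newton tensor vanishes identically. No elliptic point is assumed, and stability may be replaced by Morse index at most one. In particular, the theorem of Wang--Xia on stable capillary hypersurfaces in a ball extends to all higher-order mean curvatures. For the remaining umbilical supports, the hyperplanes and equidistant hypersurfaces of hyperbolic space, we obtain the same classification under a size condition.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Barbosa--do Carmo \cite{BdC} and Barbosa--do Carmo--Eschenburg \cite{BCE}, geodesic spheres are the only closed hypersurfaces of constant mean curvature in a space form that are stable under volume-preserving variations. Alencar--do Carmo--Colares \cite{AdC}, Alencar--do Carmo--Rosenberg \cite{ACR} and Barbosa--Colares \cite{BCo} carried this over to the higher-order mean curvatures $H_{r+1}$ in Euclidean space, hyperbolic space and an open hemisphere.

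The corresponding problem with boundary concerns capillary hypersurfaces, which have constant mean curvature and meet a fixed support $\p B$ at a constant angle. The model case is that of a ball $B$. It was first studied by Ros--Vergasta \cite{RV} and Ros--Souam \cite{RS}. Nunes \cite{Nu} settled the case of free boundary surfaces, and Wang--Xia gave the complete answer.

\begin{theorem}[\cite{WX}]\label{thm-WX}
A compact immersed stable capillary hypersurface in a geodesic ball of a space form is totally umbilical.
\end{theorem}

The same conclusion was reached by Souam \cite{So} for a Euclidean half-space and by Guo--Wang--Xia \cite{GWX} for a horosphere.

An $n$-dimensional hypersurface is called \emph{$(r+1)$-th capillary} if $H_{r+1}$ and the contact angle are constant. Damasceno--Elbert \cite{DE1,DE2} defined stability for these hypersurfaces through the linearized operator and obtained partial results in the free boundary case. They asked in \cite{DE1} whether Theorem \ref{thm-WX} has a higher-order version. Guo--Li--Xia \cite{GLX} found a variational notion of stability, which we recall in Section \ref{sec3}, and treated the two flat supports.

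\begin{theorem}[\cite{GLX}]\label{thm-GLX}
Let $1\le r\le n-1$ and let $M$ be a compact immersed stable $(r+1)$-th capillary hypersurface.
\begin{itemize}
\item[(1)] If $M$ lies in a Euclidean half-space, then it is a spherical cap.
\item[(2)] If $M$ is supported on a horosphere in $\hh^{n+1}$ and has a point at which all principal curvatures are positive (an elliptic point), then it is totally umbilical.
\end{itemize}
\end{theorem}

To our knowledge the case of a ball has remained open for $r\ge1$. In this paper we settle it in all space forms, and we determine what happens when there is no elliptic point.

Throughout, $n\ge 2$, and $\mathbb{M}^{n+1}(K)$ is the complete simply-connected space form of curvature $K\in\{0,\pm1\}$. The support $\p B$ is a complete totally umbilical hypersurface with principal curvature $\kappa\in\rr$. Its intrinsic curvature is
$$\tau=K+\kappa^2 .$$
Thus $\tau>0$ for geodesic spheres and $\tau=0$ for horospheres and Euclidean hyperplanes. Hypersurfaces are compact, connected and oriented, have nonempty boundary, and need not lie on one side of $\p B$. Our first main result is the following classification.

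\begin{theorem}\label{thm-main}
Let $0\le r\le n-1$ and $\tau\ge0$. For an immersed $(r+1)$-th capillary hypersurface $M$ supported on $\p B$ with contact angle $\theta\in(0,\pi)$, the following are equivalent.
\begin{itemize}
\item[(i)] $M$ is stable.
\item[(ii)] The Morse index of $M$, with no volume constraint, is at most one.
\item[(iii)] Either $M$ is totally umbilical and its Newton tensor $P_r$ is positive definite, or $r\ge1$ and the second fundamental form has rank at most $r-1$ at every point.
\end{itemize}
\end{theorem}

A totally umbilical hypersurface with principal curvature $\Lambda$ has $P_r=\binom{n-1}{r}\Lambda^rI$. So for $\Lambda\ne0$ the positivity of $P_r$ is only a matter of orientation. The second alternative in (iii) says that $P_r\equiv0$, in which case the second variation vanishes identically. For $r=1$ it means that $M$ is totally geodesic. For every $r\ge2$ it contains non-umbilical examples, both in a ball and on a horosphere (see Remark \ref{rem-examples}). An elliptic point rules it out. Hence we have the higher-order version of Theorem \ref{thm-WX}.

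\begin{corollary}\label{cor-ball}
Let $1\le r\le n-1$. An immersed $(r+1)$-th capillary hypersurface in a geodesic ball of a space form, with at least one elliptic point, is stable if and only if it is totally umbilical.
\end{corollary}

Our argument also applies when a linear combination of the $H_j$ is constant (see Theorem \ref{thm-Weingarten}).

The proof of Theorem \ref{thm-main} starts from the test functions of \cite{WX}. In the Euclidean unit ball they are the combinations $\alpha F_a+\beta G_a$, $a\in\rr^{n+1}$, of
$$F_a=\<x+\cos\theta\,\nu,a\>,\qquad G_a=\<x,a\>\<x,\nu\>-\tfrac12(1+|x|^2)\<a,\nu\>.$$
For fixed $(\alpha,\beta)$, the index form $Q$ has a sign after summation over an orthonormal basis of vectors $a$. When $r=0$, a Minkowski formula provides one pair $(\alpha,\beta)$ for which all these functions have mean zero. When $r\ge1$, the pair giving mean zero may depend on $a$, and the summation breaks down. We overcome this by the symmetry
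\begin{equation}\label{intro-sym}
Q(F_a,G_{a'})=Q(F_{a'},G_a).
\end{equation}
It allows us to mix two vectors $a$ with two pairs $(\alpha,\beta)$ so that any prescribed linear constraint holds and all cross terms cancel. A localization argument then takes the place of ellipticity.

The summation over $a$ and the auxiliary function $\Phi$ in Proposition \ref{prop-trace} are adapted from \cite{WX}. The functions used for flat supports are those of \cite{GWX,GLX}. A uniform light-cone description of the test functions was given by Ma--Ma--Yang \cite{MMY} for spacelike hypersurfaces of constant mean curvature. For index estimates in the ball when $r=0$, see Tran--Zhou \cite{TZ}. Our use of \eqref{intro-sym} was suggested by a fact from quantum information theory: a positive form on $\mathbb{C}^2\otimes\mathbb{C}^N$ that is invariant under partial transposition is separable \cite{KCKL}.

It remains to consider $\tau<0$, that is, $K=-1$ and $|\kappa|<1$. Then $\p B$ lies at constant distance from a totally geodesic hyperplane $\Pi\subset\hh^{n+1}$, and $\p B=\Pi$ if $\kappa=0$. The space of parameters $a$ is now Lorentzian and the summation loses its sign, an obstruction also pointed out in \cite{MMY}. Our second result, which is only partial, rests on a formula for a single $a$.

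\begin{theorem}\label{thm-neg}
Let $0\le r\le n-1$ and $\tau<0$. The equivalences of Theorem \ref{thm-main} hold if $M$ is contained in a geodesic ball of radius $R$ such that either
\begin{itemize}
\item[(a)] the centre lies on $\Pi$ and $|\kappa|\cosh R+|\cos\theta|\sinh R<\sin\theta$; or
\item[(b)] the centre lies on $\p B$ and $R\le R_0$, where $R_0=R_0(n,\kappa,\theta)>0$.
\end{itemize}
\end{theorem}

For $\kappa=0$, condition (a) reads $|\cos\theta|\cosh R<1$. It is no restriction in the free boundary case, which is also studied in \cite{DE1}. We do not know whether the size conditions can be removed in general, even for $r=0$.

The plan of the paper is as follows. Section \ref{sec2} fixes the notation and introduces the functions from which the test functions are built. Section \ref{sec3} discusses stability and the Morse index. In Section \ref{sec4} we derive the key formulae and prove Theorem \ref{thm-main}. Theorem \ref{thm-neg} is proved in Section \ref{sec5}. The stability of totally umbilical hypersurfaces is verified in Appendix \ref{app}.

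\section{Preliminaries}\label{sec2}

Let $\bar g$ and $\bar\n$ be the metric and the connection of $\mathbb{M}^{n+1}(K)$. Let $\bar N$ be a unit normal of $\p B$, with $\bar\n_X\bar N=\kappa X$ for $X$ tangent to $\p B$. Let $x:M^n\to\mathbb{M}^{n+1}(K)$ be an immersion with $x(\p M)\subset\p B$. We write $g$ and $\n$ for the induced metric and connection, $\nu$ for the unit normal and $\mu$ for the outward unit conormal of $\p M$. The second fundamental form $h(X,Y)=\bar g(\bar\n_X\nu,Y)$ is identified with the shape operator. As in \cite{GLX}, constant contact angle $\theta\in(0,\pi)$ means that
\begin{equation}\label{angle}
\bar N=s\,\mu-c\,\nu\quad\text{on }\p M,\qquad\text{where } s:=\sin\theta,\quad c:=\cos\theta .
\end{equation}
This is assumed from now on. We omit the volume elements in integrals.

Let $\lambda_1,\dots,\lambda_n$ be the principal curvatures, $\sigma_r$ their $r$-th elementary symmetric function, and $H_r=\binom nr^{-1}\sigma_r$. The Newton tensors are given by $P_0=I$ and $P_r=\sigma_rI-P_{r-1}h$, and $P_n=0$. The following facts are standard.

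\begin{lemma}[\cite{Re,BCo}]\label{lem-Newton}
Each $P_r$ is divergence-free. Its $i$-th eigenvalue is the $r$-th elementary symmetric function of the $\lambda_j$ with $j\neq i$. Moreover $\tr P_r=(n-r)\sigma_r$ and $\tr(P_rh)=(r+1)\sigma_{r+1}$.
\end{lemma}

\begin{lemma}\label{lem-rank}
Let $1\le r\le n-1$. Then $P_r=0$ at a point if and only if $h$ has rank at most $r-1$ there.
\end{lemma}

\begin{proof}
If the rank is at most $r-1$, all eigenvalues of $P_r$ vanish. Conversely, $P_r=0$ gives $\sigma_r=\sigma_{r+1}=0$. So the $(n-r-1)$-th derivative of $\prod_i(t+\lambda_i)$ has a multiple root at $t=0$. By Rolle's theorem, a multiple root of the derivative of a real-rooted polynomial is a root of the polynomial itself. Hence $0$ is a root of $\prod_i(t+\lambda_i)$ of multiplicity at least $n-r+1$.
\end{proof}

Let $\cV$ be the space of functions $f$ on $\mathbb{M}^{n+1}(K)$ such that
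$$\bar\n^2f=\hat f\,\bar g,\qquad \hat f:=m_f-Kf,$$
for some constant $m_f$. For $K=0$ it is spanned by $1$, the coordinates and $|x|^2$. For $K=\pm1$ it is spanned by $1$ and the coordinates of the standard embedding in $\rr^{n+2}$ or $\rr^{n+1,1}$. At any given point, $f\mapsto(f,\bar\n f,m_f)$ is a linear isomorphism onto $\rr\times\rr^{n+1}\times\rr$. For $f,u\in\cV$ the expression
\begin{equation}\label{product}
\<f,u\>:=\bar g(\bar\n f,\bar\n u)-m_uf-m_fu+Kfu
\end{equation}
has zero gradient. It defines a scalar product of signature $(n+2,1)$ on $\cV$, and $\<f,1\>=-m_f$.

The support is the zero set of a function $\rho\in\cV$ with $m_\rho=\kappa$ and $\bar\n\rho=\bar N$ on $\p B$. For example, $\rho=\frac12(|x|^2-1)$ for the Euclidean unit ball. We have $\<\rho,\rho\>=1$. Put $\omega:=1+\kappa\rho$. Then
\begin{equation}\label{rho}
|\bar\n\rho|^2=1+2\kappa\rho-K\rho^2=\omega^2-\tau\rho^2,\qquad \hat\rho=\kappa-K\rho=\kappa\omega-\tau\rho .
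\end{equation}
We shall work with the subspaces
$$\cW:=\rho^\perp=\{f\in\cV:\ \bar\n_{\bar N}f=\kappa f\text{ on }\p B\},\qquad \cU:=\{a\in\cW:\ m_a=0\}.$$
The space $\cW$ has signature $(n+1,1)$ and contains $\omega$. Also $m_\omega=\tau$, and $\<f,\omega\>=-m_f$ for $f\in\cW$. Hence $\<\omega,\omega\>=-\tau$ and $\cU=\cW\cap\omega^\perp$. If $\tau>0$, then $\cU$ is Euclidean of dimension $n+1$. If $\tau=0$, then $\omega$ is a nonzero null vector in $\cU$.

We fix $b\in\cW$ with $m_b=1$ as follows. If $\tau\neq0$, we take $b=\omega/\tau$. If $\tau=0$, we choose $b$ to be null, which can be arranged by adding a multiple of $\omega$.

For $f\in\cV$ we write $f_\nu=\bar g(\bar\n f,\nu)$ along $M$. Then
\begin{equation}\label{restrict}
\n^2f=\hat f g-f_\nu h,\qquad \n f_\nu=h\n f .
\end{equation}
By \eqref{angle}, along $\p M$ we have
\begin{equation}\label{bdy}
\rho=0,\qquad\rho_\nu=-c,\qquad\n\rho=s\mu,\qquad s\n_\mu f=\kappa f+cf_\nu\quad\text{for } f\in\cW .
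\end{equation}
Since $\rho_\nu$ is constant on $\p M$ and $\n\rho_\nu=s\,h\mu$ there, $\mu$ is a principal direction. We denote its principal curvature by $h_{\mu\mu}$.

Finally, we need the trace of a bilinear form on $\cV$ with respect to \eqref{product}. In the coordinates $(f,m_f)$, the inverse of the corresponding block of \eqref{product} is $\left(\begin{smallmatrix}0&-1\\-1&-K\end{smallmatrix}\right)$. So at a point of $M$, for any numbers $p_1,\dots,p_4$,
\begin{equation}\label{traceV}
\tr_{\cV}\big[(f,u)\mapsto(p_1f+p_2f_\nu)(p_3u+p_4u_\nu)\big]=p_2p_4 .
\end{equation}
The trace of a bilinear form $T$ over $\cW$ is $\tr_\cW T=\tr_\cV T-T(\rho,\rho)$.

\section{Stability and the Morse index}\label{sec3}

Guo--Li--Xia \cite[Section 3]{GLX} constructed an energy $\mathcal{E}_{r+1}$ whose critical points, under variations preserving the volume and the contact angle, are the $(r+1)$-th capillary hypersurfaces. They characterized the stable ones by the inequality
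\begin{equation}\label{stable}
-\int_M\vp\,\big[\div(P_r\n\vp)+\tr(P_rh^2)\vp+K\tr(P_r)\vp\big]\ge0
\end{equation}
for all $\vp\in C^\infty(M)$ that satisfy $\int_M\vp=0$ and
\begin{equation}\label{Robin}
\n_\mu\vp=q\vp\quad\text{on }\p M,\qquad q:=\frac{\kappa+c\,h_{\mu\mu}}{s}.
\end{equation}
We take this characterization as the definition of stability. It will be important to allow other tensors in place of $P_r$.

\begin{definition}
A smooth symmetric endomorphism $P$ of $TM$ is \emph{balanced} if it commutes with $h$, has $\mu$ as an eigenvector along $\p M$, and satisfies $\div P=\div(Ph)=0$.
\end{definition}

Since $P_jh=\sigma_{j+1}I-P_{j+1}$, Lemma \ref{lem-Newton} shows that $P_r$ is balanced when $H_{r+1}$ is constant. More generally, for real numbers $t_0,\dots,t_{n-1}$,
\begin{equation}\label{Weingarten}
P=\sum_{j=0}^{n-1}t_jP_j\quad\text{is balanced if}\quad\sum_{j=0}^{n-1}t_j\sigma_{j+1}\ \text{is constant}.
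\end{equation}

For a balanced $P$ we set $Lf=\div(P\n f)$ and $J=L+\tr(Ph^2)+K\tr P$. The index form $Q=Q_P$ on $C^\infty(M)$ is
$$Q(f,u)=\int_M\Big[P(\n f,\n u)-\big(\tr(Ph^2)+K\tr P\big)fu\Big]-\int_{\p M}q\,P(\mu,\mu)fu .$$
We abbreviate $Q(f,f)$ to $Q(f)$. By the divergence theorem,
\begin{equation}\label{Green}
Q(\vp,u)=-\int_MuJ\vp\qquad\text{for all }u,\ \text{if $\vp$ satisfies \eqref{Robin}}.
\end{equation}

\begin{definition}
$\Ind(Q)$ is the supremum of the dimensions of the subspaces of $C^\infty(M)$ on which $Q$ is negative definite. The Morse index of an $(r+1)$-th capillary hypersurface is $\Ind(Q_{P_r})$.
\end{definition}

\begin{prop}\label{prop-index}
\begin{itemize}
\item[(1)] A stable $(r+1)$-th capillary hypersurface has Morse index at most one.
\item[(2)] If $P$ is balanced and $\Ind(Q_P)\le1$, then $P\ge0$ on $M$, and there is a linear functional $\ell$ on $C^\infty(M)$ such that $Q_P\ge0$ on $\ker\ell$.
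\end{itemize}
\end{prop}

\begin{proof}
(1) Let $d$ be the distance to $\p M$. Let $\eta$ be smooth with compact support in $[0,1)$, with $\eta(0)=0$ and $\eta'(0)=1$. Given $f\in C^\infty(M)$, extend $\n_\mu f-qf$ from $\p M$ to a smooth function $\tilde f$ on $M$, and put $f^\epsilon=f+\epsilon\,\eta(d/\epsilon)\tilde f$. Then $f^\epsilon$ satisfies \eqref{Robin}, agrees with $f$ on $\p M$, and tends to $f$ in $H^1(M)$ as $\epsilon\to0$.

If $Q$ were negative definite on the span of two independent functions $f_1,f_2$, the same would hold for $f_1^\epsilon,f_2^\epsilon$ with $\epsilon$ small. A nonzero combination of these has mean zero. By \eqref{Green}, this contradicts \eqref{stable}.

(2) If $P$ has a negative eigenvalue somewhere, then $P(\n f,\n f)<0$ on some open set for some smooth $f$. For a nonzero cut-off function $\chi$ supported in this set,
$$Q(\chi\cos Nf)+Q(\chi\sin Nf)=Q(\chi)+N^2\int_M\chi^2P(\n f,\n f)<0$$
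when $N$ is large. Two cut-off functions with disjoint supports give $\Ind(Q)\ge2$. Hence $P\ge0$. Finally, if $Q(f_0)<0$ for some $f_0$, take $\ell=Q(f_0,\cdot)$. Otherwise take $\ell=0$.
\end{proof}

The next proposition holds for every $\tau$. It is essentially known (see \cite{RS,GWX,DE1,GLX}). Since we assume neither that $M$ is embedded nor that it lies on one side of $\p B$, a proof is included in Appendix \ref{app}.

\begin{prop}\label{prop-umbilical}
If $M$ is totally umbilical and $P_r\ge0$, then $M$ is stable.
\end{prop}

\section{Rigidity on supports of nonnegative curvature}\label{sec4}

\subsection{Key formulae}
In this subsection $P$ is any balanced tensor. At a given point we use an orthonormal basis $\{e_i\}$ with $he_i=\lambda_ie_i$ and $Pe_i=P^{ii}e_i$, and we write $f_i=\n_{e_i}f$. For $f,u\in\cV$ we define on $M$
$$\{f,u\}:=fu_\nu-uf_\nu,\qquad \zeta_i(f):=\lambda_if-f_\nu,\qquad \psi_f:=f+c\{f,\rho\}.$$
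Geometrically, $\{f,u\}$ is the normal component of the conformal Killing field $f\bar\n u-u\bar\n f$.

\begin{prop}\label{prop-J}
For $f,u\in\cV$,
\begin{align}
Lf&=\sum_iP^{ii}(\hat f-\lambda_if_\nu),\qquad Lf_\nu=\sum_iP^{ii}\lambda_i(\hat f-\lambda_if_\nu),\label{L}\\
Jf&=\sum_iP^{ii}\big(m_f+\lambda_i\zeta_i(f)\big),\label{Jf}\\
J\{f,u\}&=\sum_iP^{ii}\big(m_u\zeta_i(f)-m_f\zeta_i(u)\big).\label{Jbracket}
\end{align}
\end{prop}

\begin{proof}
Formula \eqref{L} follows from \eqref{restrict}, because $P$ and $Ph$ are divergence-free. Formula \eqref{Jf} is then immediate. Since $Ph$ is symmetric, the gradient terms in $J(fu_\nu)$ and $J(uf_\nu)$ cancel. So
$$J\{f,u\}=u_\nu Jf-f_\nu Ju+fLu_\nu-uLf_\nu .$$
Now insert \eqref{L} and \eqref{Jf}, and use $u_\nu\zeta_i(f)-f_\nu\zeta_i(u)=\lambda_i\{f,u\}$ and $f\hat u-u\hat f=m_uf-m_fu$. This gives \eqref{Jbracket}.
\end{proof}

\begin{prop}\label{prop-bdy}
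If $f,u\in\cW$, then $\{f,u\}$ and $\psi_f$ satisfy \eqref{Robin}.
\end{prop}

\begin{proof}
By \eqref{restrict} and \eqref{bdy}, along $\p M$,
$$s\n_\mu\{f,u\}=(\kappa u+cu_\nu)(h_{\mu\mu}f-f_\nu)-(\kappa f+cf_\nu)(h_{\mu\mu}u-u_\nu)=(\kappa+c\,h_{\mu\mu})\{f,u\}.$$
Next, $\psi_f=(1+c\rho_\nu)f-c\rho f_\nu$ equals $s^2f$ on $\p M$, and
\[\n_\mu\psi_f=s^2\n_\mu f+cs\,h_{\mu\mu}f-csf_\nu=s(\kappa+c\,h_{\mu\mu})f=q\psi_f.\qedhere\]
\end{proof}

It follows from \eqref{Jbracket}, \eqref{Green} and Proposition \ref{prop-bdy} that
\begin{equation}\label{Killing}
Q(\{a,a'\},u)=0\qquad\text{for all }a,a'\in\cU,\ u\in C^\infty(M).
\end{equation}

We can now define the test functions. For $a\in\cU$ and $\xi=(\alpha,\beta)\in\rr^2$, let
$$G_a:=\{a,b\},\qquad F_a:=\psi_a-c\kappa G_a,\qquad\vp_{a,\xi}:=\alpha F_a+\beta G_a .$$
They do not depend on $P$, and they satisfy \eqref{Robin}. Write $v=\alpha h+\beta I$ and $v_i=\alpha\lambda_i+\beta$. By Proposition \ref{prop-J},
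$$J\psi_a=\sum_iP^{ii}(\lambda_i+c\kappa)\zeta_i(a),\qquad JG_a=\sum_iP^{ii}\zeta_i(a).$$
Therefore
\begin{equation}\label{Jphi}
J\vp_{a,\xi}=\sum_iP^{ii}v_i\,\zeta_i(a).
\end{equation}

The following symmetry is the main new tool.

\begin{prop}\label{prop-sym}
For all $a,a'\in\cU$ and $\xi,\xi'\in\rr^2$,
$$Q(\vp_{a,\xi},\vp_{a',\xi'})=Q(\vp_{a',\xi},\vp_{a,\xi'}).$$
\end{prop}

\begin{proof}
Each $\vp_{a,\xi}$ is a combination of $\psi_a$ and $G_a$ with coefficients depending only on $\xi$. As $Q$ is symmetric, it suffices to show that $Q(\psi_a,G_{a'})=Q(\psi_{a'},G_a)$.

Consider pairs $\mathbf f=(f,f^*)$ of functions on $M$ with $\n f^*=h\n f$, and set $[\mathbf f,\mathbf u]=fu^*-uf^*$. Then
$$\n_{e_i}[\mathbf f,\mathbf u]=(\lambda_if-f^*)u_i-(\lambda_iu-u^*)f_i .$$
So at each point both $[\mathbf f,\mathbf u]$ and $\n_{e_i}[\mathbf f,\mathbf u]$ are determinants of two plane vectors, one attached to $\mathbf f$ and the other attached in the same way to $\mathbf u$. Any four plane vectors satisfy
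$$\det(y_1,y_3)\det(y_2,y_4)-\det(y_2,y_3)\det(y_1,y_4)=\det(y_1,y_2)\det(y_3,y_4).$$
Applying this to each term in the definition of $Q$, we obtain
$$Q([\mathbf f_1,\mathbf f_3],[\mathbf f_2,\mathbf f_4])-Q([\mathbf f_2,\mathbf f_3],[\mathbf f_1,\mathbf f_4])=Q([\mathbf f_1,\mathbf f_2],[\mathbf f_3,\mathbf f_4]).$$
Take
$$\mathbf f_1=(a,a_\nu),\quad \mathbf f_2=(a',a'_\nu),\quad \mathbf f_3=(c\rho,1+c\rho_\nu),\quad \mathbf f_4=(b,b_\nu).$$
The left side becomes $Q(\psi_a,G_{a'})-Q(\psi_{a'},G_a)$. The right side vanishes by \eqref{Killing}.
\end{proof}

From here to the end of the section we assume $\tau\ge0$. If $\tau>0$, let $\cA=\{\sqrt\tau a_1,\dots,\sqrt\tau a_{n+1}\}$, where $\{a_j\}$ is any orthonormal basis of $\cU$. If $\tau=0$, let $\cA=\{\omega\}$. In both cases every bilinear form $T$ on $\cV$ satisfies
\begin{equation}\label{sumA}
\sum_{a\in\cA}T(a,a)=T(\omega,\omega)+\tau\,\tr_\cW T .
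\end{equation}

\begin{prop}\label{prop-trace}
For every $\xi\in\rr^2$,
\begin{equation}\label{trace}
\sum_{a\in\cA}Q(\vp_{a,\xi})=-\cD(\xi),\qquad\cD(\xi):=\int_M\sum_iP^{ii}v_i^2\big(|\n\rho|^2+\rho_i^2\big).
\end{equation}
\end{prop}

\begin{proof}
We have $\vp_{a,\xi}=\alpha\psi_a+(\beta-\alpha c\kappa)G_a$, and we treat the two terms in turn.

Note that $\psi_\omega=\omega+c\rho_\nu$ and $\psi_\rho=\rho$. By \eqref{sumA} and \eqref{traceV},
\begin{equation}\label{t1}
\sum_{a\in\cA}\psi_a\zeta_i(a)=(\omega+c\rho_\nu)(\lambda_i\omega-\kappa\rho_\nu)+\tau\rho\,(c+\rho_\nu-\lambda_i\rho).
\end{equation}

Next let $T_i(f,u)=\{f,\omega\}\zeta_i(u)$. Since $\{\rho,\omega\}=-\rho_\nu$, \eqref{traceV} gives
$$\Theta_i:=\tr_\cW T_i=\omega+\rho_\nu(\lambda_i\rho-\rho_\nu).$$
We claim that
\begin{equation}\label{t2}
\sum_{a\in\cA}\int_MG_aJ\vp_{a,\xi}=\int_M\sum_iP^{ii}v_i\Theta_i .
\end{equation}
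If $\tau>0$, then $G_a=\{a,\omega\}/\tau$ and $T_i(\omega,\omega)=0$. So $\sum_{a\in\cA}G_a\zeta_i(a)=\Theta_i$ by \eqref{sumA}, and \eqref{t2} follows from \eqref{Jphi}.

If $\tau=0$, then $\omega$ and $b$ are null and $\<\omega,b\>=-1$. Let $a_1,\dots,a_n\in\cU$ be an orthonormal basis of their orthogonal complement in $\cW$. Then
$$\Theta_i=\sum_{j=1}^nT_i(a_j,a_j)-T_i(b,\omega)-T_i(\omega,b)=\sum_{j=1}^n\{a_j,\omega\}\zeta_i(a_j)+G_\omega\zeta_i(\omega).$$
Multiply by $P^{ii}v_i$, sum over $i$ and integrate. The $j$-th term gives $\int_M\{a_j,\omega\}J\vp_{a_j,\xi}$, which is zero by \eqref{Green} and \eqref{Killing}. This proves \eqref{t2}.

Now we use \eqref{rho} and $|\n\rho|^2=|\bar\n\rho|^2-\rho_\nu^2$. They give
$$\Theta_i=|\n\rho|^2-\rho\,(\hat\rho-\lambda_i\rho_\nu),$$
and, together with \eqref{t1},
\begin{align*}
\sum_{a\in\cA}\psi_a\zeta_i(a)-c\kappa\Theta_i
&=\lambda_i(\omega^2-\tau\rho^2)+c\lambda_i\rho_\nu-(\rho_\nu+c)(\kappa\omega-\tau\rho)\\
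&=\lambda_i|\n\rho|^2-(\rho_\nu+c)(\hat\rho-\lambda_i\rho_\nu).
\end{align*}
Introduce the auxiliary function
$$\Phi:=\alpha(\rho_\nu+c)+\beta\rho .$$
It vanishes on $\p M$, and $\n\Phi=v\n\rho$. By \eqref{L}, $L\Phi=\sum_iP^{ii}v_i(\hat\rho-\lambda_i\rho_\nu)$. Combining the above identities with \eqref{Jphi} and \eqref{t2}, we find
\begin{align*}
\sum_{a\in\cA}\int_M\vp_{a,\xi}J\vp_{a,\xi}
&=\int_M\Big[|\n\rho|^2\sum_iP^{ii}v_i^2-\Phi L\Phi\Big]\\
&=\int_M\Big[|\n\rho|^2\sum_iP^{ii}v_i^2+P(\n\Phi,\n\Phi)\Big]=\cD(\xi).
\end{align*}
By \eqref{Green} this is \eqref{trace}.
\end{proof}

\subsection{Rigidity for hypersurfaces of index at most one}

We first combine Propositions \ref{prop-sym} and \ref{prop-trace}.

\begin{prop}\label{prop-xi}
Let $\tau\ge0$, let $P$ be balanced, and suppose that $\Ind(Q_P)\le1$. Then $\cD(\xi)=0$ for some $\xi\neq0$.
\end{prop}

\begin{proof}
By Proposition \ref{prop-index}, $P\ge0$, so $\cD\ge0$. Moreover $Q\ge0$ on the kernel of a linear functional $\ell$.

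If $\tau=0$, choose $\xi\ne0$ with $\ell(\vp_{\omega,\xi})=0$. Then $\cD(\xi)=-Q(\vp_{\omega,\xi})\le0$.

Let $\tau>0$. Define a linear map $S:\rr^2\to\cU$ by $\ell(\vp_{a,\xi})=\<a,S\xi\>$. If $S\xi=0$ for some $\xi\ne0$, then all $\vp_{a,\xi}$ lie in $\ker\ell$, and \eqref{trace} gives $\cD(\xi)\le0$.

Suppose that $S$ is injective. Choose an orthonormal basis $a_1,\dots,a_{n+1}$ of $\cU$ such that $a_1,a_2$ span the image of $S$. Define $\xi_1,\xi_2$ by $S\xi_k=a_k$, and write $\vp_{jk}=\vp_{a_j,\xi_k}$. Then $\ell(\vp_{jk})=\delta_{jk}$. So $\ker\ell$ contains the functions
$$\vp_{11}-\vp_{22},\qquad\vp_{12}+\vp_{21},\qquad\vp_{jk}\quad(j\ge3,\ k=1,2).$$
Adding their values of $Q$, we get
$$0\le\sum_{j=1}^{n+1}\sum_{k=1}^2Q(\vp_{jk})+2\big[Q(\vp_{21},\vp_{12})-Q(\vp_{11},\vp_{22})\big].$$
The bracket is zero by Proposition \ref{prop-sym}. The double sum equals $-(\cD(\xi_1)+\cD(\xi_2))/\tau$ by Proposition \ref{prop-trace}. Hence $\cD(\xi_1)=0$.
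\end{proof}

We can now prove the rigidity theorem in its general form.

\begin{theorem}\label{thm-Weingarten}
Let $\tau\ge0$. Suppose that $M$ meets $\p B$ at a constant angle $\theta\in(0,\pi)$ and that $\sum_jt_j\sigma_{j+1}$ is constant. Let $P=\sum_jt_jP_j$. If $\Ind(Q_P)\le1$, then either $P\equiv0$, or $M$ is totally umbilical and $P$ is positive definite.
\end{theorem}

\begin{proof}
By \eqref{Weingarten} and Propositions \ref{prop-index} and \ref{prop-xi}, we have $P\ge0$, and there is $(\alpha,\beta)\ne0$ such that $Pv=0$ on the open set $M^*:=\{\n\rho\ne0\}$. This set contains $\p M$ by \eqref{bdy}. Let $O$ be the interior of $M\setminus M^*$. Then $M^*\cup O$ is dense in $M$.

\emph{Step 1: $Pv\equiv0$ on $M$.} By \eqref{restrict}, on $O$ the functions $\rho$, $\hat\rho$, $\rho_\nu$ are locally constant and $\hat\rho\,g=\rho_\nu h$. If $\rho_\nu$ vanished at a point of $O$, then $\bar\n\rho$ and $\hat\rho$ would both vanish there. Since an element of $\cV$ is determined by its data at one point, $\rho$ would be constant, which is false. So on $O$ the tensor $h$, and with it $P$, is locally a constant multiple of $I$. Thus the smooth function $|Pv|^2$ is locally constant on $M^*\cup O$. It is therefore constant on $M$, and it vanishes on $M^*$.

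If $\alpha=0$, we conclude that $P\equiv0$. So assume $\alpha\ne0$, put $\Lambda=-\beta/\alpha$, and suppose that $\Omega:=\{P\ne0\}$ is nonempty. We have $Ph=\Lambda P$ on $M$.

\emph{Step 2: $h=\Lambda I$ on $\Omega$.} On $\Omega\cap O$ this is clear, since $P$ is a nonzero multiple of $I$ there. By density it suffices to consider $\Omega\cap M^*$.

Suppose that $h\ne\Lambda I$ at some $p\in\Omega\cap M^*$. Choose $f\in\cV$ with $(h-\Lambda I)\n f\ne0$ at $p$, and let $z=f_\nu-\Lambda f$. Then $\n z=(h-\Lambda I)\n f$. So $P\n z\equiv0$ on $M$, and $z$ takes different values at two points $p_1,p_2\in\Omega\cap M^*$. Choose $\eta_1,\eta_2\in C^\infty(\rr)$ with disjoint supports and $\eta_k(z(p_k))\ne0$, and put $\chi_k=\eta_k\circ z$.

Since $P\n\chi_k=0$, the tensor $\chi_k^2P$ is balanced, and
$$Q_P(\chi_ku)=Q_{\chi_k^2P}(u)\qquad\text{for all }u\in C^\infty(M).$$
Apply Proposition \ref{prop-trace} to $\chi_k^2P$ with $\xi=(0,1)$. This yields
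\begin{equation}\label{local}
\sum_{a\in\cA}Q_P(\chi_kG_a)=-\int_M\chi_k^2\sum_iP^{ii}\big(|\n\rho|^2+\rho_i^2\big)<0,\qquad k=1,2 .
\end{equation}
So $Q_P$ is negative on two functions with disjoint supports. This contradicts $\Ind(Q_P)\le1$.

\emph{Step 3.} By Step 2, on the open set $\Omega$ we have $P=\gamma I$ with the constant $\gamma=\sum_jt_j\binom{n-1}{j}\Lambda^j$. As $P\ge0$ and $P\ne0$ there, $\gamma>0$. Hence $\Omega$ is also closed, and $\Omega=M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main} and Corollary \ref{cor-ball}]
(i) implies (ii) by Proposition \ref{prop-index}. (ii) implies (iii) by Theorem \ref{thm-Weingarten} with $P=P_r$ and Lemma \ref{lem-rank}. Assume (iii). In the first case $M$ is stable by Proposition \ref{prop-umbilical}. In the second case $P_r\equiv0$, so \eqref{stable} is trivial.

At an elliptic point $h$ has rank $n$ and $P_r$ is positive definite. This gives the corollary.
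\end{proof}

\begin{remark}\label{rem-examples}
Let $2\le r\le n-1$. The following hypersurfaces have constant contact angle and a second fundamental form of rank one. They are therefore stable $(r+1)$-th capillary hypersurfaces that are not totally umbilical.
\begin{itemize}
\item[(1)] The part of the cylinder $\mathbb{S}^1(R)\times\rr^{n-1}$, $0<R<1$, inside the Euclidean unit ball. Here $\cos\theta=-R$.
\item[(2)] In the upper half-space model of $\hh^{n+1}$, the part above the horosphere $\{x_{n+1}=1\}$ of the Euclidean tube of radius $R>1$ about a circle of radius $2R$ in $\{x_{n+1}=0\}$. The last component of the Euclidean unit normal is $x_{n+1}/R$, so the angle is constant. A Euclidean principal curvature $k$ corresponds to the hyperbolic one $x_{n+1}(k-1/R)$, and exactly $n-1$ of these vanish.
\end{itemize}
In particular, the elliptic point in Theorem \ref{thm-GLX}(2) cannot simply be omitted when $r\ge2$.
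\end{remark}

\section{Rigidity on supports of negative curvature}\label{sec5}

In this section $K=-1$ and $|\kappa|<1$. We regard $\hh^{n+1}$ as the hyperboloid in $\rr^{n+1,1}$, whose scalar product we denote by $(\cdot,\cdot)$. The function $\hat\rho=\rho+\kappa$ satisfies $m_{\hat\rho}=0$ and $\<\hat\rho,\hat\rho\>=|\tau|$. So $\hat\rho=\sqrt{|\tau|}\,(x,e)$ for a unit spacelike vector $e$, and $\Pi=\hh^{n+1}\cap e^\perp$. Fix $o\in\Pi$ and let
$$a:=-(x,o)=\cosh{\rm dist}(x,o).$$
Evaluating \eqref{product} at $o$ shows that $a\in\cU$ and $\<a,a\>=-1$. On $M$ we put
$$w:=\omega+c\rho_\nu,\qquad y:=\kappa a+ca_\nu,\qquad N_i:=|\n a|^2+a_i^2 .$$

The following formula replaces Proposition \ref{prop-trace}.

\begin{prop}\label{prop-single}
For every balanced $P$ and every $\xi\in\rr^2$,
\begin{equation}\label{single}
Q(\vp_{a,\xi})=-\frac1{|\tau|}\int_M\sum_iP^{ii}v_i^2\,W_i,
\end{equation}
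where $W_i:=w(1+N_i)-y\big(g(\n a,\n\rho)+a_i\rho_i\big)$.
\end{prop}

\begin{proof}
Since $b=\omega/\tau$, the definitions of $F_a$ and $G_a$ give
\begin{equation}\label{FG}
\tau F_a=y\hat\rho-wa,\qquad\tau G_a=y\rho_\nu-wa_\nu .
\end{equation}
Consider the vector field $Z=(y\n\rho-w\n a)/\tau$ on $M$. By \eqref{bdy}, $g(Z,\mu)=0$ on $\p M$. We have $y_i=(\kappa+c\lambda_i)a_i$ and $w_i=(\kappa+c\lambda_i)\rho_i$. So \eqref{restrict} and \eqref{FG} yield
$$g(\n_{e_i}Z,e_i)=F_a-\lambda_iG_a .$$
Let $z=\alpha a_\nu+\beta a$, so that $\n z=v\n a$. The tensor $Pv$ is divergence-free and has $\mu$ as an eigenvector along $\p M$. Hence
$$0=\int_M\div(z\,PvZ)=\int_M\sum_iP^{ii}v_i\big[z(F_a-\lambda_iG_a)+v_ia_i\,g(Z,e_i)\big].$$
On the other hand,
$$\vp_{a,\xi}\,\zeta_i(a)+z(F_a-\lambda_iG_a)=v_i(aF_a-a_\nu G_a).$$
Together with \eqref{Jphi}, these give
$$\int_M\vp_{a,\xi}J\vp_{a,\xi}=\int_M\sum_iP^{ii}v_i^2\big[aF_a-a_\nu G_a+a_i\,g(Z,e_i)\big].$$
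Finally, $\<a,a\>=-1$ and $\<a,\rho\>=0$ mean that
$$a^2-a_\nu^2=1+|\n a|^2,\qquad a\hat\rho-a_\nu\rho_\nu=g(\n a,\n\rho).$$
By \eqref{FG}, the last bracket therefore equals $-W_i/\tau$.
\end{proof}

Note that $W_i$ is a continuous function of the point $x$ and of the orthonormal pair $(\nu,e_i)$ alone.

\begin{lemma}\label{lem-positive}
Under assumption {\rm(a)} or {\rm(b)} of Theorem \ref{thm-neg}, the point $o$ can be chosen so that $W_i>0$ on $M$ for all $i$.
\end{lemma}

\begin{proof}
(a) Let $o$ be the centre of the ball. Then $|y|\le|\kappa|\cosh R+|c|\sinh R<s$. Consider
$$Y=(1+N_i)(\kappa x+c\nu)-y(\n a+a_ie_i)\in\rr^{n+1,1}.$$
Since $w=|\tau|+\kappa\hat\rho+c\rho_\nu$, we have
$$W_i=|\tau|(1+N_i)+\sqrt{|\tau|}\,(Y,e).$$
Moreover $-(Y,o)=(1+N_i)y-yN_i=y$, and
$$(Y,Y)=(1+N_i)^2(c^2-\kappa^2)+y^2(|\n a|^2+3a_i^2).$$
The vectors $o$ and $e$ are part of an orthonormal basis, with $o$ timelike. Using $|\n a|^2+3a_i^2\le2N_i$, we get
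$$(Y,e)^2\le(Y,Y)+(Y,o)^2\le(1+N_i)^2(c^2-\kappa^2+y^2)<(1+N_i)^2|\tau| .$$
Hence $W_i>0$.

(b) Let $p\in\p B$ be the centre, and let $o$ be the point of $\Pi$ nearest to $p$. At $p$ we have $\omega=1$, $|\bar\n\rho|=1$ and $\bar\n a=\kappa a\bar\n\rho$. So for every orthonormal pair $(\nu,e_i)$ at $p$ we have $y=\kappa aw$ and
$$W_i=w(1+N_i)-wN_i=1+c\rho_\nu\ge1-|c|>0 .$$
By continuity and compactness, $W_i>0$ for all orthonormal pairs over a closed ball of some radius $R_0>0$ about $p$. The isometries preserving $\rho$ act transitively on $\p B$, so $R_0$ does not depend on $p$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-neg}]
Only the implication from (ii) to (iii) used $\tau\ge0$. Assume (ii), let $P=P_r$, and take $\ell$ from Proposition \ref{prop-index}. Choose $\xi\ne0$ with $\ell(\vp_{a,\xi})=0$. Then $Q(\vp_{a,\xi})\ge0$. Since $P\ge0$, \eqref{single} and Lemma \ref{lem-positive} force $Pv\equiv0$.

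The rest of the proof of Theorem \ref{thm-Weingarten} now applies, with \eqref{local} replaced by
$$Q_P(\chi_kG_a)=-\frac1{|\tau|}\int_M\chi_k^2\sum_iP^{ii}W_i<0 .$$
This is \eqref{single} for the balanced tensor $\chi_k^2P$ and $\xi=(0,1)$. Lemma \ref{lem-rank} then gives (iii).
\end{proof}

\begin{remark}
For $\kappa=0$, condition {\rm(a)} is the limit of this pointwise argument. Take the point at distance $d$ from $o$ on the geodesic normal to $\Pi$, and let $\nu$ be tangent to that geodesic. Then $W_i=1\pm\cos\theta\cosh d$, according to the sign of $\nu$.
\end{remark}

\appendix
\section{Stability of totally umbilical hypersurfaces}\label{app}

Here we prove Proposition \ref{prop-umbilical}. Let $h=\Lambda I$, where $\Lambda$ is constant because $n\ge2$. Put $\bar K=K+\Lambda^2$. Then $Q_{P_r}=\binom{n-1}{r}\Lambda^rQ_0$, where
$$Q_0(f)=\int_M\big(|\n f|^2-n\bar Kf^2\big)-q\int_{\p M}f^2 .$$
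So it suffices to show that $Q_0(f)\ge0$ whenever $\int_Mf=0$. Let $\sn$ be the solution of $\sn''+\bar K\sn=0$ with $\sn(0)=0$ and $\sn'(0)=1$, and let $\cs=\sn'$.

\emph{Step 1: $M$ is a geodesic ball of some radius $R$, and $q=\cs(R)/\sn(R)$.} By \eqref{restrict}, $\n^2\rho=\eta g$, where $\eta=\hat\rho-\Lambda\rho_\nu$ satisfies $\n\eta=-\bar K\n\rho$. On $\p M$ we have $\n\rho=s\mu$ and $\eta=qs$. So $\rho|_M$ attains its minimum at an interior point $p$. Along every unit speed geodesic from $p$,
$$\rho'(t)=\eta(p)\,\sn(t),\qquad\eta(t)=\eta(p)\,\cs(t).$$
Let $R={\rm dist}(p,\p M)$. A shortest geodesic to $\p M$ arrives with velocity $\mu$. Hence $\eta(p)\sn(R)=s\neq0$ and $q=\cs(R)/\sn(R)$. As this geodesic is minimizing, $\sn>0$ on $(0,R]$.

The immersion $x$ is a local isometry into a complete totally umbilical hypersurface, which is a simply-connected space form of curvature $\bar K$. It follows that $\exp_p$ embeds the closed ball of radius $R$ in $M$, and $\rho=0$ on the image of its boundary sphere. Near $\p M$, the function $\rho$ vanishes only on $\p M$. So the part of this sphere lying in $\p M$ is open, closed and nonempty. It is thus the whole sphere, and $M$ is the ball.

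\emph{Step 2: $\Ind(Q_0)\le1$.} Let $t$ be the distance to $p$. Write $f=f_0+f_1$, where $f_0$ is the average of $f$ over the spheres $\{t={\rm const}\}$. Then $Q_0(f)=Q_0(f_0)+Q_0(f_1)$. The Poincar\'e inequality on these spheres and an integration by parts give
\begin{align*}
Q_0(f_1)&\ge\int_M\Big[(\p_tf_1)^2+\Big(\frac{n-1}{\sn^2}-n\bar K\Big)f_1^2\Big]-q\int_{\p M}f_1^2\\
&=\int_M\sn^2\Big(\p_t\frac{f_1}{\sn}\Big)^2\ge0 .
\end{align*}
Let $t_0$ be the zero of $\cs$ in $(0,R]$ if there is one, and $t_0=R$ otherwise. Suppose $f_0(t_0)=0$. Then $u=f_0/\cs$ is smooth. Since $(\Delta+n\bar K)\cs=0$ and $\cs'(R)-q\,\cs(R)=-1/\sn(R)$,
$$Q_0(f_0)=\int_M\cs^2|\n u|^2-\frac{\cs(R)}{\sn(R)}\int_{\p M}u^2 .$$
This is nonnegative, because either $\cs(R)\le0$ or $u=0$ on $\p M$. So $Q_0\ge0$ on a subspace of codimension one.

\emph{Step 3.} Let $E(t)=\int_0^t\sn$ and $w_0=E(R)+\cs(R)E(t)$. Since $\cs(R)>-1$, we have $w_0>0$. From $\bar KE=1-\cs$ and $\sn^2=(1+\cs)E$ we obtain
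$$\Delta w_0+n\bar Kw_0=n\quad\text{in }M,\qquad\n_\mu w_0=qw_0\quad\text{on }\p M .$$
Therefore $Q_0(w_0,f)=-n\int_Mf$ for all $f$, and in particular $Q_0(w_0)<0$. If some $f$ with mean zero had $Q_0(f)<0$, then $Q_0$ would be negative definite on the plane spanned by $w_0$ and $f$. This contradicts Step 2. \qed

\begin{thebibliography}{99}

\bibitem{AdC} H. Alencar, M. do Carmo and A. G. Colares, \emph{Stable hypersurfaces with constant scalar curvature}, Math. Z. \textbf{213} (1993), 117--131.

\bibitem{ACR} H. Alencar, M. do Carmo and H. Rosenberg, \emph{On the first eigenvalue of the linearized operator of the $r$-th mean curvature of a hypersurface}, Ann. Global Anal. Geom. \textbf{11} (1993), 387--395.

\bibitem{BCo} J. L. M. Barbosa and A. G. Colares, \emph{Stability of hypersurfaces with constant $r$-mean curvature}, Ann. Global Anal. Geom. \textbf{15} (1997), 277--297.

\bibitem{BdC} J. L. Barbosa and M. do Carmo, \emph{Stability of hypersurfaces with constant mean curvature}, Math. Z. \textbf{185} (1984), 339--353.

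\bibitem{BCE} J. L. Barbosa, M. do Carmo and J. Eschenburg, \emph{Stability of hypersurfaces of constant mean curvature in Riemannian manifolds}, Math. Z. \textbf{197} (1988), 123--138.

\bibitem{DE1} L. Damasceno and M. F. Elbert, \emph{Stable hypersurfaces with constant higher order mean curvature}, arXiv:2212.14130.

\bibitem{DE2} L. Damasceno and M. F. Elbert, \emph{Stable free boundary surfaces with constant extrinsic curvature in $3$-dimensional space forms}, arXiv:2305.01093.

\bibitem{GLX} J. Guo, H. Li and C. Xia, \emph{Stable $(r+1)$-th capillary hypersurfaces}, Rev. Mat. Iberoam. \textbf{41} (2025), 1629--1664.

\bibitem{GWX} J. Guo, G. Wang and C. Xia, \emph{Stable capillary hypersurfaces supported on a horosphere in the hyperbolic space}, Adv. Math. \textbf{409} (2022), 108641.

\bibitem{KCKL} B. Kraus, J. I. Cirac, S. Karnas and M. Lewenstein, \emph{Separability in $2\times N$ composite quantum systems}, Phys. Rev. A \textbf{61} (2000), 062302.

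\bibitem{MMY} H. Ma, J. Ma and M. Yang, \emph{Rigidity of stable spacelike capillary hypersurfaces in de Sitter and Minkowski spaces}, arXiv:2608.13115.

\bibitem{Nu} I. Nunes, \emph{On stable constant mean curvature surfaces with free boundary}, Math. Z. \textbf{287} (2017), 473--479.

\bibitem{Re} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{RS} A. Ros and R. Souam, \emph{On stability of capillary surfaces in a ball}, Pacific J. Math. \textbf{178} (1997), 345--361.

\bibitem{RV} A. Ros and E. Vergasta, \emph{Stability for hypersurfaces of constant mean curvature with free boundary}, Geom. Dedicata \textbf{56} (1995), 19--33.

\bibitem{So} R. Souam, \emph{On stable capillary hypersurfaces with planar boundaries}, J. Geom. Anal. \textbf{33} (2023); arXiv:2111.01500.

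\bibitem{TZ} H. Tran and D. Zhou, \emph{On the Morse index with constraints II: Applications}, arXiv:2010.05951.

\bibitem{WX} G. Wang and C. Xia, \emph{Uniqueness of stable capillary hypersurfaces in a ball}, Math. Ann. \textbf{374} (2019), 1845--1882.

\end{thebibliography}

\end{document}
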